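\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,hscale=0.78,vscale=0.8]{geometry}
\usepackage{enumitem}
\setlist[enumerate]{label={\alph*)}}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newtheorem{question}[definition]{Question}
\newtheorem{setup}[definition]{}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{inttheorem}{Theorem}
\renewcommand{\theinttheorem}{\Alph{inttheorem}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
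\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\toto}{\rightrightarrows}
\newcommand{\ri}[1]{\overrightarrow{#1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bis}{Bis}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Extension of holomorphic bisections\\ and the Oka principle for $\Aut\C^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the group of holomorphic automorphisms of $\C^n$, $n\ge2$, and its volume-preserving and symplectic subgroups have the parametric Oka property with approximation and with interpolation on arbitrary closed subvarieties of Stein spaces. This solves a problem of Forstneri\v c and L\'arusson. We derive it from an extension theorem for families of bisections of holomorphic Lie groupoids, which also applies to the automorphism group of every Stein manifold with the density property.
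\end{abstract}

\tableofcontents

\section*{Introduction}

Oka theory studies the targets for which holomorphic maps from Stein spaces are as flexible as continuous ones. By Grauert's theorem \cite{Gra}, complex Lie groups are such targets. It is natural to ask the same of the infinite-dimensional groups of complex geometry. The basic case is the group $\Aut\C^n$ of holomorphic automorphisms of $\C^n$, $n\ge2$, with the compact-open topology. A map $f$ from a complex space into this group is called holomorphic if $(x,z)\mapsto f(x)(z)$ is holomorphic. In this paper we approach the Oka theory of such maps through the Lie theory of groups of bisections.

Forstneri\v c and L\'arusson \cite[Theorem 1.1]{FL} proved that $\Aut\C^n$, its subgroup $\Aut_1\C^n$ of maps with Jacobian one, and its symplectic subgroup $\Aut_{\mathrm{sp}}\C^n$ have the parametric Oka property with approximation and with interpolation on \emph{discrete} sets. They single out interpolation on arbitrary subvarieties as ``a challenging problem'', and to our knowledge it has remained open. The parametric Anders\'en--Lempert theorems of \cite{Kut,KR} approximate families of automorphisms on compact sets, and \cite{RU} prescribes their jets at finitely many points. These results do not prescribe whole automorphisms along a subvariety of the parameter space. The gluing methods of Oka theory cannot simply be transferred either: Demailly \cite{Dem} constructed a $\C^2$-bundle over $\C$ which is not Stein, and hence not trivial.

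We use the framework of Schmeding and Wockel \cite{SW}. They show that the smooth bisections of a Lie groupoid over a compact base form a Lie group, with charts given by local additions adapted to the source map. Its Lie algebra is the space of sections of the Lie algebroid. For finite-dimensional groupoids this Lie group is regular, the product integral of a time-dependent section being the flow of a right-invariant vector field on the manifold of arrows. In these terms we can describe a way to extend a holomorphic family of bisections from a subvariety. One joins it to the unit by a path, extends the logarithmic derivative of the path by Cartan's theorem, and integrates.

Over a non-compact base the last step fails, because the extended vector field need not be complete. We show that a weak form of regularity survives and is enough. Under a density hypothesis, the time-dependent sections that have a product integral form a dense $G_\delta$ set. They also form a Polish group, and an open mapping argument in this group turns approximate extensions into exact ones. No manifold structure on the bisections is needed.

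\bigskip
We now state the results. The first one is the full Oka principle asked for in \cite{FL}. It is proved in Section~\ref{sec:oka}.

\begin{inttheorem}\label{thm:A}
Let $n\ge2$ and let $\cA$ be $\Aut\C^n$, $\Aut_1\C^n$ or, for even $n$, $\Aut_{\mathrm{sp}}\C^n$. Let $X$ be a Stein space, $X_0\subseteq X$ a closed subvariety, $K\subseteq X$ a holomorphically convex compact set, and $P_0\subseteq P$ compact subsets of a Euclidean space. Let $f\colon P\times X\to\cA$ be continuous. Assume that $f(p,\cdot)$ is holomorphic on $X$ for $p\in P_0$, and holomorphic on $X_0$ and on a fixed neighbourhood of $K$ for all $p\in P$. Then for each compact $B\subseteq\C^n$ and $\varepsilon>0$ there is a homotopy $f_s\colon P\times X\to\cA$, $s\in[0,1]$, with $f_0=f$ such that
\begin{enumerate}
\item $f_s=f$ on $(P_0\times X)\cup(P\times X_0)$,
\item all $f_s(p,\cdot)$ are holomorphic on a common neighbourhood of $K$, and $|f_s(p,x)(z)-f(p,x)(z)|<\varepsilon$ for $x\in K$ and $z\in B$,
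\item $f_1(p,\cdot)$ is holomorphic on $X$ for all $p\in P$.
\end{enumerate}
\end{inttheorem}

In particular, a holomorphic map $X_0\to\cA$ extends holomorphically to $X$ if and only if its linear part at the origin extends continuously. The subvariety may have any dimension and any singularities.

Theorem~\ref{thm:A} follows from a statement about an arbitrary holomorphic Lie groupoid $\cG=(G\toto M)$ and its group $\Bis(\cG)$ of holomorphic bisections. We say that a closed subgroup $H\subseteq\Bis(\cG)$ has the \emph{density property} if the velocity of every $C^1$-path in $H$ is a limit of sums of generators of holomorphic one-parameter subgroups of $H$. This is modelled on Varolin's notion \cite{Var}. The following is Theorem~\ref{thm:ext}, which also contains parameters and approximation.

\begin{inttheorem}\label{thm:B}
Let $H\subseteq\Bis(\cG)$ be a closed subgroup with the density property, and let $X_0$ be a closed subvariety of a Stein space $X$. Then every $C^1$-path of holomorphic maps $X_0\to H$ starting at the unit is the restriction of a $C^1$-path of holomorphic maps $X\to H$ starting at the unit.
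\end{inttheorem}

If the base is Stein, then holomorphic adapted local additions exist along the units. They allow us to pass from $C^1$-paths to continuous ones (Theorem~\ref{thm:fib}).

\begin{inttheorem}\label{thm:C}
Let $\cG$ be a holomorphic Lie groupoid over a Stein manifold $M$ whose complete algebroid sections span a dense subspace of all holomorphic sections. Then for every closed subvariety $X_0$ of a Stein space $X$ the restriction map
\[
\cO(X,\Bis(\cG))\to\cO(X_0,\Bis(\cG))
\]
is a Serre fibration. In particular, this holds for the group $\Aut M$ of every Stein manifold $M$ with the density property.
\end{inttheorem}

For general $M$ we do not show that continuous maps into $\Aut M$ deform to holomorphic ones. Thus the full Oka principle is obtained only for $M=\C^n$, see Question~\ref{q:oka}. Besides the framework of \cite{SW}, we use three known devices. Approximation by products of complete flows goes back to \cite{And,AL,FR}. The reduction of Theorem~\ref{thm:A} to automorphisms tangent to the identity is taken from \cite{FL}. The open mapping lemma is classical \cite{Pet}. What is new is the passage from approximation to interpolation, through the groups of isotopies studied in Section~\ref{sec:iso}.

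\section{Holomorphic Lie groupoids and their bisections}\label{sec:gpd}

In this section we fix our notation, which follows \cite{Mac,SW}. Manifolds are Hausdorff, second countable and of pure finite dimension. Complex spaces are reduced and second countable. Spaces of maps carry the compact-open topology, and holomorphic vector fields are identified with their real parts.

\begin{setup}\label{set:bis}
Let $\cG=(G\toto M)$ be a \emph{holomorphic Lie groupoid}. Thus $G$ and $M$ are complex manifolds, all structure maps are holomorphic, and the source $\alpha$ and the target $\beta$ are submersions. A \emph{bisection} is a holomorphic section $\sigma$ of $\alpha$ such that $\beta\circ\sigma$ is biholomorphic. The bisections form a group $\Bis(\cG)$ under
\[
(\sigma\star\sigma')(m)=\sigma(\beta(\sigma'(m)))\,\sigma'(m),
\]
whose unit is the object inclusion $1\colon M\to G$. This group acts on the arrows by the left translations $\ell_\sigma(g)=\sigma(\beta(g))g$.

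The map $\sigma\mapsto\ell_\sigma$ is an isomorphism onto the group of all biholomorphisms $\ell$ of $G$ with $\alpha\circ\ell=\alpha$ and $\ell(gg')=\ell(g)g'$. Its inverse is $\ell\mapsto\ell\circ1$, and both maps are continuous. The homeomorphism group of a manifold is a Polish group in the compact-open topology (cf.\ \cite{Are}), and the left translations form a closed subgroup. Hence $\Bis(\cG)$ is a Polish group.
\end{setup}

\begin{setup}\label{set:alg}
The Lie algebroid of $\cG$ is the holomorphic vector bundle $A=1^*\ker T\alpha$ over $M$. Its holomorphic sections form a nuclear Fr\'echet space $\Gamma(A)$. They correspond to the right-invariant holomorphic vector fields on $G$ via
\[
\ri{\xi}(g)=TR_g\bigl(\xi(\beta(g))\bigr),
\]
where $R_g$ is right multiplication by $g$. Pushing these vector fields forward by $\ell_\sigma$ defines a continuous linear action $\Ad$ of $\Bis(\cG)$ on $\Gamma(A)$. A section $\xi$ is \emph{complete} if $\ri\xi$ is complete in complex time. Its flow then consists of left translations, and we write $\exp(s\xi)$, $s\in\C$, for the corresponding bisections.
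\end{setup}

\begin{setup}\label{set:delta}
A path $\phi\colon[0,1]\to\Bis(\cG)$ is a \emph{$C^1$-path} if $\phi_t(m)$ and $\partial_t\phi_t(m)$ are continuous in $(t,m)$. Its \emph{logarithmic derivative} $\delta\phi\colon[0,1]\to\Gamma(A)$ is defined by
\begin{equation}\label{eq:flow}
\partial_t\ell_{\phi_t}=\ri{\delta\phi_t}\circ\ell_{\phi_t}.
\end{equation}
If $\phi_0=1$, then $\phi$ is the \emph{product integral} of $\delta\phi$. In this case \eqref{eq:flow} says that $\ell_{\phi_t}$ is the flow of the time-dependent vector field $\ri{\delta\phi_t}$, as in \cite{SW}. Products and inverses of $C^1$-paths are $C^1$-paths, and the chain rule gives
\begin{equation}\label{eq:prod}
\delta(\phi\star\psi)=\delta\phi+\Ad(\phi)\,\delta\psi .
\end{equation}
\end{setup}

\begin{definition}
Let $H\subseteq\Bis(\cG)$ be a closed subgroup. A \emph{generator} of $H$ is a complete section $\xi$ with $\exp(\C\xi)\subseteq H$. We denote by $\fh$ the closed linear span of the generators in $\Gamma(A)$. The group $H$ has the \emph{density property} if $\delta\phi$ takes its values in $\fh$ for every $C^1$-path $\phi$ in $H$.

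The groupoid $\cG$ has the \emph{density property} if the complete sections span a dense subspace of $\Gamma(A)$. Then $H=\Bis(\cG)$ has the density property, with $\fh=\Gamma(A)$.
\end{definition}

\begin{lemma}\label{lem:Ad}
The space $\fh$ is an $\Ad(H)$-invariant Lie subalgebra of $\Gamma(A)$.
\end{lemma}

\begin{proof}
The action of $H$ permutes the generators, so it preserves $\fh$. The bracket of two generators $\xi,\eta$ is, up to sign, the derivative at $0$ of the curve $s\mapsto\Ad(\exp(s\xi))\eta$ in $\fh$. The assertion follows since the bracket is bilinear and continuous.
\end{proof}

The next two examples will accompany us through the paper.

\begin{example}\label{ex:pair}
For the pair groupoid $M\times M\toto M$, the bisections are the graphs of the automorphisms of $M$, and $\Gamma(A)$ is the Lie algebra of holomorphic vector fields. The manifold $M$ has the density property in the sense of \cite{Var} if the complete fields generate a dense Lie subalgebra. By Lemma~\ref{lem:Ad}, this is equivalent to the density property of the pair groupoid. The many known examples are surveyed in \cite{FK}.

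In the same way, let $\omega$ be a holomorphic form on $M$. If the complete fields preserving $\omega$ generate a dense Lie subalgebra of all holomorphic fields preserving $\omega$, then the group of automorphisms preserving $\omega$ has the density property.
\end{example}

\begin{example}\label{ex:schwarz}
Let $\cA$ be one of the groups in Theorem~\ref{thm:A}. Following \cite{FL}, its \emph{Schwarz subgroup} is
\[
\cS=\{h\in\cA\mid h(0)=0,\ Dh(0)=I\}.
\]
This closed subgroup has the density property. Indeed, the velocity of a $C^1$-path in $\cS$ is an entire vector field whose Taylor series starts in degree $2$. It is divergence-free if $\cA=\Aut_1\C^n$ and Hamiltonian if $\cA=\Aut_{\mathrm{sp}}\C^n$, and the same is true of its homogeneous parts.

By the Anders\'en--Lempert lemma, every homogeneous polynomial vector field of degree $d\ge2$ on $\C^n$, $n\ge2$, is a finite sum of fields
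\[
\lambda(z)^d\,v\qquad\text{and}\qquad\lambda(z)^{d-1}\mu(z)\,v,
\]
where $\lambda,\mu$ are linear forms and $v\in\ker\lambda$ \cite{AL}. For divergence-free fields the first type suffices \cite{And}. A homogeneous Hamiltonian function is a sum of powers of linear forms, and the Hamiltonian fields of these powers are of the first type. All these fields are complete and vanish to second order at $0$. Hence they are generators of the respective group $\cS$.
\end{example}

\begin{example}\label{ex:gauge}
Let $\cG$ be the gauge groupoid of a holomorphic principal bundle over a Stein manifold $M$ with the density property. Its bisections are the bundle automorphisms. The anchor maps $\Gamma(A)$ onto the holomorphic vector fields on $M$ by Cartan's Theorem~B, so it is an open map. A section is complete if its anchor is complete \cite[\S3.6]{Mac}. Hence the span of the complete sections is the preimage of a dense subspace under an open map, and $\cG$ has the density property.
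\end{example}

\section{The group of isotopies}\label{sec:iso}

Throughout this section and the next, $H\subseteq\Bis(\cG)$ is a closed subgroup with the density property. We show that the families of $C^1$-paths in $H$ form a Polish group, which the logarithmic derivative embeds densely into a Fr\'echet space.

\begin{setup}\label{set:par}
A \emph{parameter space} is a set
\[
T=(P_0\times X)\cup(P\times X_0),
\]
where $P_0\subseteq P$ are compact metrisable spaces and $X_0$ is a closed subvariety of a complex space $X$. This includes the case $T=P\times X$. The space $T$ is locally compact and second countable, and its slice $T_p$ over $p\in P$ is a complex space.

A map $f$ from $[0,1]\times T$ to $H$ or to $\fh$ is \emph{admissible} if it is continuous and $(x,m)\mapsto f_t(p,x)(m)$ is holomorphic on $T_p\times M$ for all $t$ and $p$. Admissible complex-valued functions are defined in the same way. We write
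\begin{itemize}
\item $\cF(T)$ for the space of admissible functions $[0,1]\times T\to\C$,
\item $\fV(T)$ for the space of admissible maps $[0,1]\times T\to\fh$,
\item $\cC(T)$ for the set of admissible maps $\phi\colon[0,1]\times T\to H$ with $\phi_0=1$.
\end{itemize}
On reduced spaces, holomorphy is preserved by locally uniform limits. Hence $\cF(T)$ and $\fV(T)$ are separable Fr\'echet spaces. Pointwise products of admissible maps into $H$ are admissible. So are pointwise inverses: extend locally to an ambient Euclidean space of $T_p$ and use the implicit function theorem. Thus $\cC(T)$ is a closed subgroup of the Polish group $C([0,1]\times T,H)$.

An \emph{isotopy over $T$} is an element $\phi\in\cC(T)$ such that $\partial_t\phi_t(\tau)(m)$ exists and is continuous in $(t,\tau,m)$. The isotopies form a group $\cP(T)$. In charts, $\partial_t\phi$ is a locally uniform limit of difference quotients, so it is holomorphic on the slices. By the density property we therefore obtain a map
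\[
\delta\colon\cP(T)\to\fV(T).
\]
It is injective by \eqref{eq:flow}. We give $\cP(T)$ the topology for which $\delta$ is an embedding.
\end{setup}

\begin{proposition}\label{prop:polish}
The group $\cP(T)$ is a Polish group, and its inclusion into $\cC(T)$ is continuous.
\end{proposition}

\begin{proof}
If $\delta\phi^\nu\to\delta\phi$, then $\phi^\nu\to\phi$ in $\cC(T)$ by \eqref{eq:flow} and the continuous dependence of flows on the vector field (see \ref{set:ode}). Hence the inclusion is continuous, and $\phi\mapsto(\delta\phi,\phi)$ is a topological embedding into $\fV(T)\times\cC(T)$.

By Lemma~\ref{lem:Ad}, the group $\cC(T)$ acts continuously on $\fV(T)$ through $\Ad$. The semidirect product $\fV(T)\rtimes\cC(T)$ is a Polish group, and our embedding is a homomorphism by \eqref{eq:prod}. Its image consists of the pairs $(V,\phi)$ such that $t\mapsto\ell_{\phi_t(\tau)}(g)$ is an integral curve of $\ri{V_t(\tau)}$ for all $\tau$ and $g$. Written as an integral equation in charts, this condition passes to limits. So $\cP(T)$ is a closed subgroup of a Polish group.
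\end{proof}

We call $V\in\fV(T)$ \emph{elementary} if $V=\sum_{j=1}^k\lambda_j\xi_j$ with $\lambda_j\in\cF(T)$ and generators $\xi_j$ of $H$.

\begin{lemma}\label{lem:elem}
Every $V\in\fV(T)$ is a limit of elementary maps whose coefficients vanish at all points where $V$ vanishes.
\end{lemma}

\begin{proof}
Let $C\subseteq[0,1]\times T$ and $L\subseteq M$ be compact, and choose a relatively compact open set $\Lambda\supseteq L$. Fix a Hermitian metric on $A$ and a volume form on $M$. On holomorphic sections, the supremum over $L$ is bounded by a multiple of the norm of $L^2(\Lambda,A)$.

The set $V(C)$ is compact in $L^2(\Lambda,A)$ and lies in the closed span of the generators. So the orthogonal projection onto the span of suitable generators $\xi_1,\dots,\xi_k$ moves it by as little as we wish. We may assume that these are linearly independent in $L^2(\Lambda,A)$. The projection of $V$ is $\sum\lambda_j\xi_j$, where each $\lambda_j$ is a fixed linear combination of the functions $\int_\Lambda\langle V,\xi_i\rangle$. These functions are admissible and vanish wherever $V$ does.
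\end{proof}

The next proposition is our substitute for regularity. It is a version of the product formula of \cite{FR} in which the \emph{velocities} converge.

\begin{proposition}\label{prop:dense}
Let $V=\sum_{j=1}^k\lambda_j\xi_j$ be elementary. Then there are $\phi^\nu\in\cP(T)$ with $\delta\phi^\nu\to V$, such that $\phi^\nu_t(\tau)=1$ for all $t$ whenever all $\lambda_j(\cdot,\tau)$ vanish. In particular, $\delta(\cP(T))$ is dense in $\fV(T)$.
\end{proposition}

\begin{proof}
For $l=0,\dots,\nu$ put $\chi_l(t)=\max\{0,1-|\nu t-l|\}$. These functions form a partition of unity on $[0,1]$. Define
\[
\mu_{l,j}(t,\tau)=\int_0^t\chi_l(s)\lambda_j(s,\tau)\,ds,\qquad
\phi^\nu=\prod_{l=\nu}^{0}\ \prod_{j=1}^k\exp(\mu_{l,j}\xi_j),
\]
where $l$ decreases from left to right. Then $\phi^\nu\in\cP(T)$, and it is trivial over $\tau$ if all $\lambda_j(\cdot,\tau)$ vanish. By \eqref{eq:prod},
\[
\delta\phi^\nu=\sum_{l,j}\chi_l\,\lambda_j\,\Ad(\theta_{l,j})\xi_j,
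\]
where $\theta_{l,j}$ is the product of the factors to the left of the factor $(l,j)$.

Let $\tau$ range over a compact set. Then $|\mu_{l,j}|\le c/\nu$ for a constant $c$. If $\chi_l(t)\ne0$, then $t<(l+1)/\nu$, so $\mu_{l',i}(t,\tau)=0$ for all $l'\ge l+2$. In this case $\theta_{l,j}(t,\tau)$ is a product of at most $2k$ factors $\exp(s\xi_i)$ with $|s|\le c/\nu$. Hence $\Ad(\theta_{l,j})\xi_j\to\xi_j$ uniformly in $l$, $\tau$ and $t\in\{\chi_l\neq0\}$. Since $\sum_l\chi_l=1$, we get $\delta\phi^\nu\to V$. The last assertion follows with Lemma~\ref{lem:elem}.
\end{proof}

\begin{remark}
A completely metrisable subspace of a metrisable space is a $G_\delta$ set. So by Propositions~\ref{prop:polish} and \ref{prop:dense}, the elements of $\fV(T)$ with a product integral in $\cP(T)$ form a dense $G_\delta$ set. In general this is not all of $\fV(T)$, as the field $z_1^2\,\partial/\partial z_1$ in Example~\ref{ex:schwarz} shows.
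\end{remark}

\section{Extension of isotopies}\label{sec:ext}

Let $X$ be a Stein space, $X_0\subseteq X$ a closed subvariety and $P_0\subseteq P$ compact metrisable spaces. We put
\[
T=P\times X,\qquad T_0=(P_0\times X)\cup(P\times X_0).
\]
We first solve the infinitesimal extension problem.

\begin{lemma}\label{lem:lin}
The restriction map $\fV(T)\to\fV(T_0)$ is surjective and open.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:elem}, the algebraic tensor product $\cF(T)\otimes\fh$ is dense in $\fV(T)$. The seminorms $V\mapsto\sup_Cq(V)$, for $C$ compact and $q$ a continuous seminorm on $\fh$, induce on it the injective tensor topology. The space $\fh$ is nuclear, so this is also the projective tensor topology \cite[Theorem 50.1]{Tre}. Thus $\fV(T)=\cF(T)\mathbin{\widehat\otimes_\pi}\fh$, and likewise for $T_0$.

The restriction $\cF(T)\to\cF(T_0)$ is surjective by Lemma~\ref{lem:cartan}~a). The completed projective tensor product of two surjections between Fr\'echet spaces is surjective \cite[Proposition 43.9]{Tre}. Openness follows from the open mapping theorem.
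\end{proof}

\begin{theorem}\label{thm:ext}
\begin{enumerate}
\item The restriction homomorphism $\cP(T)\to\cP(T_0)$ is surjective and open.
\item Let $U$ be an open neighbourhood of a holomorphically convex compact set $K\subseteq X$. Suppose that $\psi\in\cP(T_0)$ and $\psi'\in\cP(P\times U)$ agree over $T_0\cap(P\times U)$. Then there are extensions of $\psi$ in $\cP(T)$ which converge to $\psi'$ in $C([0,1]\times P\times K,H)$.
\end{enumerate}
\end{theorem}

\begin{proof}
a) Restriction is a continuous homomorphism of Polish groups by Proposition~\ref{prop:polish}. Let $\Omega\subseteq\fV(T)$ be an open zero-neighbourhood and $W=\delta^{-1}(\Omega)$. Such sets form a basis of identity neighbourhoods of $\cP(T)$. By Lemma~\ref{lem:lin}, the image $\Omega_0$ of $\Omega$ is open in $\fV(T_0)$. So $W_0=\delta^{-1}(\Omega_0)$ is an identity neighbourhood in $\cP(T_0)$.

Let $\psi\in W_0$, and choose $V\in\Omega$ with $V|_{T_0}=\delta\psi$. Proposition~\ref{prop:dense} yields $\phi^\nu\in\cP(T)$ with $\delta\phi^\nu\to V$. Then $\phi^\nu\in W$ for large $\nu$. Moreover $\delta(\phi^\nu|_{T_0})\to\delta\psi$, which means that $\phi^\nu|_{T_0}\to\psi$ in $\cP(T_0)$. Thus the closure of the image of $W$ contains $W_0$. For $\Omega=\fV(T)$ this shows that restriction has dense image. Now Lemma~\ref{lem:open} gives the assertion.

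b) Extend $\psi$ to $\phi\in\cP(T)$ by a), and put $\theta=\phi^{-1}\star\psi'\in\cP(P\times U)$. Then $\delta\theta$ vanishes over $T_0\cap(P\times U)$. By Lemma~\ref{lem:elem}, it is a limit of elementary maps whose coefficients vanish there. By Lemma~\ref{lem:cartan}~b), these coefficients can be approximated on $[0,1]\times P\times K$ by functions in $\cF(T)$ which vanish over $T_0$.

Proposition~\ref{prop:dense} and a diagonal argument now give $\theta^\nu\in\cP(T)$, trivial over $T_0$, such that $\delta\theta^\nu\to\delta\theta$ in $C([0,1]\times P\times K,\fh)$. By \ref{set:ode} we have $\theta^\nu\to\theta$ in $C([0,1]\times P\times K,H)$. The isotopies $\phi\star\theta^\nu$ have the required properties.
\end{proof}

For $P$ a point and $P_0=\emptyset$, part a) is Theorem~\ref{thm:B}.

\begin{remark}
\begin{enumerate}
\item One might try to improve an approximate extension by composing it with small corrections, always on the same side. For $H\subseteq\Aut\C^n$ such a process converges to a family of injective maps, but nothing forces them to be surjective away from $X_0$. In the proof of Lemma~\ref{lem:open} the corrections are distributed over two factors. The size of each correction to one factor is fixed after that factor is known, so both factors converge in the group.
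\item The density property cannot be omitted. Let $M$ be the unit disc. Every holomorphic map $\C\to\Aut M$ is constant by Liouville's theorem, so Theorem~\ref{thm:B} fails for $X=\C$ and $X_0=\{0,1\}$.
\end{enumerate}
\end{remark}

\section{The Oka principle for \texorpdfstring{$\Aut\C^n$}{Aut Cn}}\label{sec:oka}

We return to Example~\ref{ex:schwarz}. Here every family of bisections comes with a canonical isotopy.

\begin{setup}\label{set:dil}
For $h\in\cS$ and $t\in[0,1]$ define
\[
h^{[t]}(z)=\int_0^1Dh(stz)z\,ds .
\]
Thus $h^{[0]}=\id$ and $h^{[t]}(z)=t^{-1}h(tz)$ for $t>0$. Since $Dh^{[t]}(z)=Dh(tz)$, we have $h^{[t]}\in\cS$. Let $h$ be a continuous map from a parameter space to $\cS$ which is holomorphic on the slices. The integral formula shows that $t\mapsto h^{[t]}$ is then an isotopy ending at $h$. By the Schwarz lemma,
\begin{equation}\label{eq:schwarz}
\sup_{|z|\le r}|h^{[t]}(z)-z|\le\sup_{|z|\le r}|h(z)-z|\qquad\text{for all }r>0.
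\end{equation}
\end{setup}

We also use Grauert's Oka principle in the following form \cite[Theorem 5.4.4]{For}. The statement of Theorem~\ref{thm:A} holds for maps into any finite-dimensional complex Lie group, with closeness in b) measured by a metric on that group.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $U$ be the given neighbourhood of $K$, and define $T$ and $T_0$ as in Section~\ref{sec:ext}. Write $f=a\circ h$, where
\[
a(p,x)(z)=f(p,x)(0)+Df(p,x)(0)\,z .
\]
Then $a$ takes its values in the complex Lie group of affine maps in $\cA$, and $h$ takes its values in $\cS$. Both are continuous, and they are holomorphic wherever $f$ is. Grauert's principle provides a homotopy $a_s$ of $a$ with the properties a)--c), as close to $a$ on $P\times K$ as we wish.

By \ref{set:dil}, the formula $t\mapsto h^{[t]}$ defines isotopies over $T_0$ and over $P\times U$, and they agree on the intersection. The group $\cS$ has the density property. So Theorem~\ref{thm:ext}~b) gives an isotopy over $T$ whose endpoint $h'\colon T\to\cS$ equals $h$ on $T_0$ and is as close to $h$ on $P\times K$ as we wish. Put
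\[
f_s=a_s\circ h\circ(h^{-1}\circ h')^{[s]} .
\]
Then $f_0=f$, and $f_1=a_1\circ h'$ is holomorphic in $x$. On $T_0$ we have $a_s=a$ and $h^{-1}\circ h'=\id$, so $f_s=f$ there. All three factors are holomorphic on a common neighbourhood of $K$. Finally, \eqref{eq:schwarz} shows that over $P\times K$ the last factor is close to the identity on a ball containing $B$, uniformly in $s$. This gives the estimate in b).
\end{proof}

\begin{corollary}
Let $X_0$ be a closed subvariety of a Stein space $X$ and let $f\colon X_0\to\cA$ be holomorphic. Then $f$ extends to a holomorphic map $X\to\cA$ if and only if $x\mapsto Df(x)(0)$ extends to a continuous map $X\to\cA\cap\GL_n(\C)$.
\end{corollary}

\begin{proof}
The condition is clearly necessary. If it holds, write $f=a\circ h$ as above. The affine part $a$ extends continuously by the hypothesis and Tietze's theorem, and hence holomorphically by Grauert's principle. The map $h$ extends by \ref{set:dil} and Theorem~\ref{thm:ext}~a).
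\end{proof}

\begin{remark}
The list in \cite{FL} also contains the three corresponding groups of polynomial automorphisms. For these, Theorem~\ref{thm:A} is false for an elementary reason. If $f$ is a holomorphic map from $\C$ to such a group, then the analytic sets $\{x\mid\deg f(x)\le d\}$ cover $\C$, so one of them is $\C$. Hence a sequence of shears of unbounded degree cannot be interpolated on $\Z$.
\end{remark}

\section{Lifting of continuous homotopies}\label{sec:fib}

In this section and the next, $M$ is Stein, $\cG$ has the density property and $H=\Bis(\cG)$. As before, $X_0$ is a closed subvariety of a Stein space $X$ and $P$ is compact metrisable. We now put $T=P\times X$ and $T_0=P\times X_0$.

A continuous path has no logarithmic derivative, and a uniformly small isotopy may have a large one. So the proof of Theorem~\ref{thm:ext} does not apply to the groups $\cC(T)$. We linearise the extension problem in a chart instead. The chart comes from a holomorphic version of the adapted local additions of \cite{SW}, which we only need along the units.

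\begin{lemma}\label{lem:add}
There is a biholomorphism $\Sigma$ from a neighbourhood of the zero section in $A$ onto a neighbourhood of $1(M)$ in $G$ such that $\Sigma(0_m)=1_m$ and $\alpha(\Sigma(v))=m$ for $v\in A_m$.
\end{lemma}

\begin{proof}
As $M$ is Stein, finitely many sections $\xi_1,\dots,\xi_k$ span $A$, and the resulting surjection $M\times\C^k\to A$ splits holomorphically. So there are fibrewise linear holomorphic functions $c_j$ on $A$ with $v=\sum c_j(v)\xi_j(m)$ for $v\in A_m$. For $v$ near the zero section, let $\Sigma(v)$ be the value at time $1$ of the integral curve of $\sum c_j(v)\ri{\xi_j}$ starting at $1_m$. This curve stays in $\alpha^{-1}(m)$, and the derivative of $\Sigma|_{A_m}$ at $0_m$ is the identity. Hence $\Sigma$ is a local biholomorphism along the zero section. It maps the zero section homeomorphically onto the closed submanifold $1(M)$, so it is injective on a smaller neighbourhood.
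\end{proof}

\begin{proposition}\label{prop:tech}
\begin{enumerate}
\item The subgroup $\cP(T)$ is dense in $\cC(T)$.
\item For each identity neighbourhood $W\subseteq\cC(T)$, the closure of the image of $W$ in $\cC(T_0)$ is an identity neighbourhood.
\end{enumerate}
\end{proposition}

The proof is given in Section~\ref{sec:proof}.

\begin{theorem}\label{thm:fib}
The restriction map $\cO(X,\Bis(\cG))\to\cO(X_0,\Bis(\cG))$ has the homotopy lifting property for all compact metrisable spaces.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:tech}~a) to the Stein space $X_0$. Together with Theorem~\ref{thm:ext}~a), it shows that $\cC(T)\to\cC(T_0)$ has dense image. By Proposition~\ref{prop:tech}~b) and Lemma~\ref{lem:open}, this homomorphism is surjective.

Now let $F\colon P\to\cO(X,H)$ be continuous, and let $\psi_t\colon P\to\cO(X_0,H)$ be a homotopy with $\psi_0=F|_{X_0}$. Then $\psi_t\star\psi_0^{-1}$ defines an element of $\cC(T_0)$. If $\phi\in\cC(T)$ extends it, then $\phi_t\star F$ is the required lift.
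\end{proof}

This proves Theorem~\ref{thm:C}.

\begin{example}
Let $M$ be a Stein manifold with the density property. By Example~\ref{ex:pair}, a holomorphic map $X_0\to\Aut M$ extends to $X$ as soon as it is homotopic, through holomorphic maps, to one that extends. For instance, every sequence $(g_k)_{k\in\Z}$ in the path component of the identity is interpolated by a holomorphic map $f\colon\C\to\Aut M$ with $f(k)=g_k$. For $M=\C^n$ this last statement is contained in \cite[Theorem 1.2]{FL}. By Example~\ref{ex:gauge}, the same assertions hold for the automorphism group of any holomorphic principal bundle over $M$.
\end{example}

\begin{question}\label{q:oka}
Let $M$ be a Stein manifold with the density property and $X$ a Stein space. Is the inclusion $\cO(X,\Aut M)\to C(X,\Aut M)$ a weak homotopy equivalence? For $M=\C^n$ the dilations of \ref{set:dil} reduce this to Grauert's theorem. We know of no replacement for them in general.
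\end{question}

\section{Proof of Proposition~\ref{prop:tech}}\label{sec:proof}

Fix a Hermitian metric on $A$ and a metric $d$ on $G$. We begin with two preparations.

\begin{setup}\label{set:loc}
Let $\Lambda'\Subset\Lambda''\Subset\Lambda\Subset M$ be open sets. If a holomorphic section $u$ of $A$ over $\Lambda$ is sufficiently small in the supremum norm, then $\beta\circ\Sigma\circ u$ is uniformly close to the inclusion. By the Cauchy estimates, it then maps $\Lambda''$ biholomorphically onto an open set containing $\Lambda'$.

Let $u_t$ be a $C^1$-family of such sections, and put $\gamma_t=\Sigma\circ u_t$. The equation
\[
\partial_t\gamma_t(m)=\ri{w_t}(\gamma_t(m))\qquad\text{for }m\in\Lambda''\text{ with }\beta(\gamma_t(m))\in\Lambda'
\]
defines holomorphic sections $w_t$ over $\Lambda'$. We call $w$ the \emph{velocity} of $\gamma$. It inherits continuous and holomorphic dependence on parameters. By right-invariance, if $\beta(g)\in\Lambda''$, then $t\mapsto\gamma_t(\beta(g))g$ is an integral curve of $\ri w$ as long as its target lies in $\Lambda'$. Note that only $u_t$ is required to be small, and not $\partial_tu_t$.
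\end{setup}

\begin{lemma}\label{lem:runge}
Let $K\subseteq X$ and $L\subseteq M$ be holomorphically convex compact sets with open neighbourhoods $U$ and $\Lambda'$. Let $w$ be a family of holomorphic sections of $A$ over $U\times\Lambda'$ which depends continuously on $(t,p)\in[0,1]\times P$. Suppose that $w=\delta\psi$ over $X_0\cap U$ for some $\psi\in\cP(T_0)$. Then there are $\phi^\nu\in\cP(T)$ such that $\phi^\nu|_{T_0}\to\psi$ in $\cP(T_0)$ and $\delta\phi^\nu\to w$ uniformly on $[0,1]\times P\times K\times L$.
\end{lemma}

\begin{proof}
Extend $\delta\psi$ to $V\in\fV(T)$ by Lemma~\ref{lem:lin}. We apply Lemma~\ref{lem:cartan}~b) to $w-V$, on the Stein space $X\times M$ with the subvariety $X_0\times M$ and the compact set $K\times L$. Since $\fh=\Gamma(A)$, we obtain $V^\nu\in\fV(T)$ which extend $\delta\psi$ and converge to $w$ uniformly on $[0,1]\times P\times K\times L$. By Proposition~\ref{prop:dense} there are $\phi^\nu\in\cP(T)$ with $\delta\phi^\nu-V^\nu\to0$ in $\fV(T)$.
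\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tech}]
a) Let $\psi\in\cC(T)$, and let $K\subseteq X$ and $L_0\subseteq M$ be compact. We have to approximate $\psi$ uniformly on $[0,1]\times P\times K\times L_0$, and we may assume that $K$ is holomorphically convex. Choose a holomorphically convex compact set $L\subseteq M$ whose interior contains all points $\beta(\psi_t(p,x)(m))$ with $(t,p,x,m)\in[0,1]\times P\times K\times L_0$. Choose open sets $L\subseteq\Lambda'\Subset\Lambda\Subset M$ and $K\subseteq U\Subset X$.

For a fine partition $0=t_0<\dots<t_N=1$, uniform continuity gives
\[
\psi_{t_{l+1}}\star\psi_{t_l}^{-1}=\Sigma\circ u_l\qquad\text{on }P\times U\times\Lambda,
\]
with sections $u_l$ that are as small as we wish. Let $\chi_l\colon[t_l,t_{l+1}]\to[0,1]$ be smooth, equal to $0$ near $t_l$ and equal to $1$ near $t_{l+1}$. On $[t_l,t_{l+1}]$ let $w$ be the velocity of $\gamma_t=\Sigma\circ(\chi_l(t)u_l)$. It vanishes near the endpoints, so it is continuous on $[0,1]$.

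Let $(p,x,m)\in P\times K\times L_0$ and $g_l=\psi_{t_l}(p,x)(m)$. The curves $t\mapsto\gamma_t(\beta(g_l))g_l$ run from $g_l$ to $g_{l+1}$. If the partition is fine enough, they are uniformly close to $t\mapsto\psi_t(p,x)(m)$ and their targets lie in the interior of $L$. By \ref{set:loc}, they combine to the integral curve of $\ri w$ starting at $1_m$. Apply Lemma~\ref{lem:runge} with the empty subvariety. By \ref{set:ode}, the resulting curves $t\mapsto\phi^\nu_t(p,x)(m)$ converge uniformly to these integral curves. This proves a).

\medskip
b) We may assume that $W$ consists of all $\phi\in\cC(T)$ with
\[
d(\phi_t(p,x)(m),1_m)<\varepsilon\qquad\text{for }(t,p,x,m)\in[0,1]\times P\times K\times L_0,
\]
where $K$ is holomorphically convex and $L_0$ is compact.

\emph{Step 1: Choice of a neighbourhood $W_0\subseteq\cC(T_0)$.} Choose a holomorphically convex compact set $L$ containing $L_0$ in its interior, and open sets
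\[
L\subseteq\Lambda'\Subset\Lambda\Subset\Lambda_1\Subset M,\qquad K\subseteq U\Subset U_1\Subset X
\]
with $\Lambda_1$ and $U_1$ Stein. Choose $\eta>0$ so small that every holomorphic section $u$ over $\Lambda$ with $|u|<\eta$ has the following properties. It is small in the sense of \ref{set:loc}, and for $m\in L_0$ the arrow $\Sigma(u(m))$ lies within $\varepsilon/2$ of $1_m$ and has its target in the interior of $L$.

Let $E$ be the Fr\'echet space of all families of holomorphic sections of $A$ over $U_1\times\Lambda_1$ which depend continuously on $(t,p)\in[0,1]\times P$ and vanish for $t=0$. Define $E_0$ in the same way over $(U_1\cap X_0)\times\Lambda_1$. The restriction $E\to E_0$ is surjective by Lemma~\ref{lem:cartan}~a), hence open. So there is $\eta_0>0$ such that every $u\in E_0$ with $\sup|u|\le\eta_0$ has an extension $\tilde u\in E$ with $|\tilde u|<\eta/2$ over $U\times\Lambda$.

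Let $W_0$ be the set of all $\psi\in\cC(T_0)$ which have the form $\Sigma\circ u$ with $|u|<\eta_0$ on the compact set $[0,1]\times P\times(\overline{U_1}\cap X_0)\times\overline{\Lambda_1}$. This is an open identity neighbourhood. By a), applied to $X_0$, it suffices to show that each $\psi\in W_0\cap\cP(T_0)$ lies in the closure of the image of $W$.

\emph{Step 2: Extension in the chart.} For such $\psi$, the family $u=\Sigma^{-1}\circ\psi\in E_0$ is $C^1$ in $t$. Let $\tilde u$ be an extension as in Step~1. We modify it so that it becomes $C^1$ in $t$. Extending $\partial_tu$ by Lemma~\ref{lem:cartan}~a) and integrating gives an extension $u^1\in E$ of $u$ which is $C^1$ in $t$, but possibly large. The difference $\tilde u-u^1$ lies in the kernel of $E\to E_0$. So do its Bernstein polynomials in the variable $t$, and they converge to it in $E$. Adding one of them to $u^1$, we obtain an extension $\hat u\in E$ of $u$ which is $C^1$ in $t$ and satisfies $|\hat u|<\eta$ over $U\times\Lambda$.

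\emph{Step 3: Approximation by isotopies.} Let $w$ be the velocity of $\gamma=\Sigma\circ\hat u$ over $U\times\Lambda'$. Over $X_0\cap U$ we have $\gamma=\psi$, and therefore $w=\delta\psi$. Let $\phi^\nu$ be given by Lemma~\ref{lem:runge}. For $(p,x,m)\in P\times K\times L_0$, the curve $t\mapsto\gamma_t(p,x)(m)$ is the integral curve of $\ri w$ starting at $1_m$. By the choice of $\eta$, it stays within $\varepsilon/2$ of $1_m$ and its target stays in the interior of $L$. Hence $\phi^\nu\in W$ for large $\nu$ by \ref{set:ode}. Finally, $\phi^\nu|_{T_0}\to\psi$ in $\cP(T_0)$, and thus in $\cC(T_0)$.
\end{proof}

\appendix
\section{Polish groups, holomorphic sections and flows}

This appendix contains the three general facts used above. The first is a classical form of the open mapping theorem, cf.\ \cite{Pet}. We include the proof, since it contains the actual construction of the extensions.

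\begin{lemma}\label{lem:open}
Let $\rho\colon H_1\to H_2$ be a continuous homomorphism of Polish groups with dense image. Suppose that $\overline{\rho(W)}$ is an identity neighbourhood for each identity neighbourhood $W\subseteq H_1$. Then $\rho$ is surjective and open.
\end{lemma}

\begin{proof}
Fix a complete metric $d$ on $H_1$ and a decreasing basis $H_2=N_0\supseteq N_1\supseteq\cdots$ of identity neighbourhoods. Let $b\in H_2$. Starting from $a_0=c_0=1$ and $W_0=H_1$, we construct $a_k,c_k\in H_1$ and identity neighbourhoods $W_k\subseteq H_1$ with
\[
r_k:=\rho(a_k)^{-1}\,b\,\rho(c_k)^{-1}\in\overline{\rho(W_k)}\cap N_k .
\]
For $k=0$ this holds because the image is dense.

Let $k$ be even. Choose $W_{k+1}$ such that $d(wc_k,c_k)<2^{-k}$ for all $w\in W_{k+1}$. The set $\overline{\rho(W_{k+1})}\cap N_{k+1}$ is an identity neighbourhood and $r_k\in\overline{\rho(W_k)}$. So there is $w_k\in W_k$ such that $\rho(w_k)^{-1}r_k$ lies in this set. Put $a_{k+1}=a_kw_k$ and $c_{k+1}=c_k$.

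Let $k$ be odd. Choose $W_{k+1}$ such that $d(a_kw,a_k)<2^{-k}$ for all $w\in W_{k+1}$. Then choose $w_k\in W_k$ with $r_k\rho(w_k)^{-1}\in\overline{\rho(W_{k+1})}\cap N_{k+1}$. Put $a_{k+1}=a_k$ and $c_{k+1}=w_kc_k$.

For $k\ge1$, step $k$ moves one of the two sequences by less than $2^{1-k}$ and leaves the other unchanged. Hence $a_k\to a$ and $c_k\to c$ in $H_1$. Since $r_k\to1$, we get $b=\rho(ac)$. Thus $\rho$ is surjective, and a continuous surjective homomorphism of Polish groups is open \cite{Pet}.
\end{proof}

The second fact is the parametric Cartan--Oka--Weil theorem. Let $Z$ be a Stein space, $Z_0\subseteq Z$ a closed subvariety and $Y\to Z$ a holomorphic vector bundle. Let $Q_0\subseteq Q$ be compact metrisable spaces and $R=(Q_0\times Z)\cup(Q\times Z_0)$. A section of $Y$ over $R$, or over $Q\times N$ with $N\subseteq Z$ open, is called admissible if it is continuous and holomorphic on each slice.

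\begin{lemma}\label{lem:cartan}
\begin{enumerate}
\item Every admissible section over $R$ extends to an admissible section over $Q\times Z$.
\item Let $N$ be an open neighbourhood of a holomorphically convex compact set $C\subseteq Z$. Let $u$ be an admissible section over $Q\times N$ which vanishes on $R\cap(Q\times N)$. Then $u$ is a uniform limit on $Q\times C$ of admissible sections over $Q\times Z$ which vanish on $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Over $Q_0\times Z$, the given section is a continuous map from $Q_0$ to the Fr\'echet space $\Gamma(Z,Y)$. It extends to $Q$ by Dugundji's theorem \cite{Dug}. After subtracting this extension, we are left with a continuous map $Q\to\Gamma(Z_0,Y)$ which vanishes on $Q_0$. The restriction $\Gamma(Z,Y)\to\Gamma(Z_0,Y)$ is surjective by Cartan's Theorem~B. By Michael's selection theorem \cite{Mic}, it has a continuous right inverse mapping $0$ to $0$. Composing with this right inverse gives the extension.

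b) Let $(\chi_i)$ be a finite partition of unity on $Q$ with small supports. Choose $q_i\in\operatorname{supp}\chi_i$, with $q_i\in Q_0$ whenever the support meets $Q_0$. Then $\sum_i\chi_i(q)u(q_i,\cdot)$ is close to $u$ on $Q\times C$. The terms with $q_i\in Q_0$ are zero, and the other $\chi_i$ vanish on $Q_0$. Each $u(q_i,\cdot)$ is a section near $C$ of the coherent sheaf of sections of $Y$ vanishing on $Z_0$. By the Oka--Weil theorem for coherent sheaves \cite{GR}, it is a uniform limit on $C$ of global sections of this sheaf.
\end{proof}

\begin{setup}\label{set:ode}
The third fact is the continuous dependence of flows. Let $V$ and $V^\nu$ be holomorphic vector fields on an open subset of a complex manifold, depending continuously on $t\in[0,1]$ and on a parameter in a compact space. Suppose that the integral curves of $V$ starting in a given compact set exist on $[0,1]$. Suppose also that $V^\nu\to V$ uniformly on a neighbourhood of the compact union of these curves, uniformly in $t$ and in the parameter. Then for large $\nu$ the corresponding integral curves of $V^\nu$ exist on $[0,1]$, and they converge uniformly to those of $V$. This follows from Gronwall's inequality, the Lipschitz bounds being supplied by the Cauchy estimates.

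We apply this to right-invariant fields on $G$. By \ref{set:alg}, uniform convergence of sections on $L\subseteq M$ implies uniform convergence of these fields on compact subsets of $\beta^{-1}(L)$.
\end{setup}

\begin{thebibliography}{99}

\bibitem{And} E.~Anders\'en, \emph{Volume-preserving automorphisms of $\C^n$}, Complex Variables Theory Appl. \textbf{14} (1990), 223--235.

\bibitem{AL} E.~Anders\'en and L.~Lempert, \emph{On the group of holomorphic automorphisms of $\C^n$}, Invent. Math. \textbf{110} (1992), 371--388.

\bibitem{Are} R.~Arens, \emph{Topologies for homeomorphism groups}, Amer. J. Math. \textbf{68} (1946), 593--610.

\bibitem{Dem} J.-P.~Demailly, \emph{Un exemple de fibr\'e holomorphe non de Stein \`a fibre $\C^2$ ayant pour base le disque ou le plan}, Invent. Math. \textbf{48} (1978), 293--302.

\bibitem{Dug} J.~Dugundji, \emph{An extension of Tietze's theorem}, Pacific J. Math. \textbf{1} (1951), 353--367.

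\bibitem{For} F.~Forstneri\v c, \emph{Stein Manifolds and Holomorphic Mappings}, 2nd ed., Springer, 2017.

\bibitem{FK} F.~Forstneri\v c and F.~Kutzschebauch, \emph{The first thirty years of Anders\'en--Lempert theory}, Anal. Math. \textbf{48} (2022), 489--544; arXiv:2111.08802.

\bibitem{FL} F.~Forstneri\v c and F.~L\'arusson, \emph{Oka properties of groups of holomorphic and algebraic automorphisms of complex affine space}, Math. Res. Lett. \textbf{21} (2014), 1047--1067; arXiv:1402.4342.

\bibitem{FR} F.~Forstneri\v c and J.-P.~Rosay, \emph{Approximation of biholomorphic mappings by automorphisms of $\C^n$}, Invent. Math. \textbf{112} (1993), 323--349.

\bibitem{Gra} H.~Grauert, \emph{Holomorphe Funktionen mit Werten in komplexen Lieschen Gruppen}, Math. Ann. \textbf{133} (1957), 450--472.

\bibitem{GR} H.~Grauert and R.~Remmert, \emph{Theory of Stein Spaces}, Springer, 1979.

\bibitem{Kut} F.~Kutzschebauch, \emph{Anders\'en--Lempert-theory with parameters: a representation theoretic point of view}, J. Algebra Appl. \textbf{4} (2005), 325--340.

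\bibitem{KR} F.~Kutzschebauch and A.~Ramos-Peon, \emph{An Oka principle for a parametric infinite transitivity property}, J. Geom. Anal. \textbf{27} (2017), 2018--2043.

\bibitem{Mac} K.~C.~H.~Mackenzie, \emph{General Theory of Lie Groupoids and Lie Algebroids}, Cambridge University Press, 2005.

\bibitem{Mic} E.~Michael, \emph{Continuous selections. I}, Ann. of Math. \textbf{63} (1956), 361--382.

\bibitem{Pet} B.~J.~Pettis, \emph{On continuity and openness of homomorphisms in topological groups}, Ann. of Math. \textbf{52} (1950), 293--308.

\bibitem{RU} A.~Ramos-Peon and R.~Ugolini, \emph{Parametric jet interpolation for Stein manifolds with the density property}, Internat. J. Math. \textbf{30} (2019).

\bibitem{SW} A.~Schmeding and C.~Wockel, \emph{The Lie group of bisections of a Lie groupoid}, Ann. Global Anal. Geom. \textbf{48} (2015), 87--123; arXiv:1409.1428.

\bibitem{Tre} F.~Tr\`eves, \emph{Topological Vector Spaces, Distributions and Kernels}, Academic Press, 1967.

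\bibitem{Var} D.~Varolin, \emph{The density property for complex manifolds and geometric structures}, J. Geom. Anal. \textbf{11} (2001), 135--160.

\end{thebibliography}

\end{document}
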